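# Duality and Undecidability for Evasion in Parametrized Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a compact semialgebraic subset of $[0,1]^n\times[0,1]^m$, regarded as the region covered by sensors that depend on $m$ parameters. An intruder evades the sensors by following a continuous section of the complement of $X$. We prove that the existence of a section is decidable if and only if $n=1$ or $m=1$. For one parameter we also determine when sections can be classified up to homotopy. In the plane, a nonabelian diamond principle gives an algorithm and a duality theorem: each route through the uncovered region carries either one homotopy class or infinitely many, according to how the complementary components split and merge. In three-space, homotopy is undecidable for a fixed network of unit balls, and connectedness of the space of sections is $\Pi^0_2$-complete. The relations between the fundamental groups of two levels, which are the nonabelian counterparts of barcodes, include all recursively enumerable subgroups of a product of two free groups.

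## 1 Introduction

A sensor network observes the region it covers, but the questions we ask of it concern the region it misses. The basic one is the evasion problem of de Silva and Ghrist [12]: can an intruder move continuously and never be seen? Kališnik [19] extended Alexander duality to parametrized homology, so that the barcode of the covered region determines that of the uncovered region. Adams and Carlsson [2] deduced a necessary condition for evasion and showed that it is not sufficient.

Later work looks for the information that homology loses. Ghrist and Krishnan [15] refined Alexander duality by positive cones. They obtain a necessary condition for any number of parameters and prove it sufficient for one parameter. Adams [1] began the study of the space of all evasion paths. Carlsson and Filippenko [10], and then Carlsson, Filippenko and Mackey [11], described its components as the orbits of an action of one product of fundamental groups on another. This description does not say how to compare or count the orbits. Its extension to several parameters is proposed in [10].

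Our aim is to find out how far this program can be carried. Let $n$ be the dimension of the domain and $m$ the number of parameters. We prove the following.

- For $m=1$ and $n\le2$, homotopy of evasion paths is decidable. The number of classes along a given route is $1$ or $\infty$, and it can be read from the complement of the route (Theorem 3.1).
- For $m=1$ and $n\ge3$, homotopy of evasion paths is undecidable. Deciding whether there is only one class is $\Pi^0_2$-complete, and hence strictly harder than the halting problem (Theorem 4.1).
- The existence of an evasion is decidable exactly when $n=1$ or $m=1$ (Theorem 5.1). Thus for planar sensors with two parameters, no computable criterion is both necessary and sufficient, even if it may use the exact positions of the sensors.

In the critical dimensions, the negative results hold both for polyhedra and for networks of moving unit balls. We do not settle the homotopy problem for $n=2$ and $m\ge2$.

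Related undecidability theorems are known for the extension of maps [8] and for distributed tasks [14]. There the target can be a complicated space. Likewise, for large $n$ one can place a group with unsolvable word problem in a single level. In our constructions the relevant level groups are free, and the difficulty comes from the way the levels vary.

## 2 Background

### 2.1 Sections

Let $I=[0,1]$ and let $\Omega\subset\mathbb R^n$ be a closed cube. An *$(n,m)$-instance* is a compact semialgebraic set $X\subset\Omega\times I^m$ that contains $\partial\Omega\times I^m$. All input data are defined over $\mathbb Q$. We write $Y=(\Omega\times I^m)\setminus X$, and $X_b,Y_b\subset\Omega$ for the levels over $b\in I^m$.

The instance is a *network* if $X_b$ is the part of $\Omega$ covered by closed unit balls centered at $f_1(b),\dots,f_k(b)$, for piecewise linear (PL) maps $f_j\colon I^m\to\Omega$.

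A *section* is a continuous map $s\colon I^m\to\Omega$ with $s(b)\in Y_b$ for all $b$. For $m=1$ it is also called an *evasion path*. The sections form an open subset $\Gamma(Y)$ of the Banach space $C(I^m,\mathbb R^n)$. Two sections are *homotopic* if they lie in the same component.

Rational PL sections are dense in $\Gamma(Y)$. Two of them are homotopic exactly when they are joined by a finite chain of linear homotopies between rational PL sections. Such a chain can be verified by quantifier elimination. Hence existence and homotopy are recursively enumerable conditions. Connectedness, meaning that any two sections are homotopic, is a $\Pi^0_2$ condition.

We use the effective forms of semialgebraic triangulation and triviality without further comment [3]. Multiplying $Y$ by an open interval does not change the homotopy type of $\Gamma(Y)$, and adding an unused parameter does not affect existence. So our negative results pass to higher dimensions.

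### 2.2 Zigzags of spaces

Let $\mathbb S=(S_0\leftrightarrow\dots\leftrightarrow S_N)$ be a sequence of spaces and maps, each pointing left or right. A point of the *homotopy limit* $\operatorname{holim}\mathbb S$ consists of points $z_i\in S_i$ and, for each arrow $\varphi\colon S_i\to S_j$, a path from $\varphi(z_i)$ to $z_j$.

Its weak homotopy type is unchanged by levelwise weak equivalences, by homotopies of arrows, and by composing consecutive arrows. It can be computed in stages: the part between $S_i$ and $S_j$ enters only through its own homotopy limit and the map from that space to $S_i\times S_j$.

Suppose the spaces are connected and the zigzag is pointed. A *labelling* assigns an element $g\in\pi_1S_j$ to each arrow $\varphi\colon S_i\to S_j$. The group $\prod\pi_1S_i$ acts on labellings by
$$g\mapsto\varphi_*(h_i)\,g\,h_j^{-1}.\tag{1}$$
The exact sequence of the fibration $\operatorname{holim}\mathbb S\to\prod S_i$ shows that the orbits are the components of the homotopy limit. It also identifies the stabilizer of the trivial labelling with the image of $\pi_1\operatorname{holim}\mathbb S$.

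Now let $m=1$. Choose $0=t_0<s_1<t_1<\dots<s_k<t_k=1$ so that the pair $(\Omega\times I,X)$ is a product over each interval $(t_{i-1},t_i)$. Let $V_i\subset Y_{t_i}$ be the complement of an open regular neighborhood of $X_{t_i}$. It is a compact deformation retract of $Y_{t_i}$.

Since $V_i\subset Y_t$ for $t$ near $t_i$, the product structures embed $V_i$ in the adjacent levels $Y_{s_i}$ and $Y_{s_{i+1}}$. Choose a similar deformation retract $W_i\subset Y_{s_i}$ whose interior contains the images of $V_{i-1}$ and $V_i$. We obtain
$$V_0\to W_1\leftarrow V_1\to\dots\to W_k\leftarrow V_k.\tag{2}$$
The next lemma is a version of the discretization in [10, 11].

**Lemma 2.1.** *The space $\Gamma(Y)$ is weakly equivalent to the homotopy limit of (2).*

*Proof.* Put $s_0=0$ and $s_{k+1}=1$, and let $\Gamma_i$ be the space of sections over $[s_i,s_{i+1}]$. Since $Y$ is a product near $s_1,\dots,s_k$, evaluation at these endpoints is a fibration. Thus $\Gamma(Y)$ is the homotopy limit of $\Gamma_0\to Y_{s_1}\leftarrow\Gamma_1\to\cdots$.

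Restricting $\Gamma_i$ to a smaller interval about $t_i$ is a homotopy equivalence, again by the product structures. A compact subset of $Y_{t_i}$ gives constant sections over a sufficiently small interval. Over a sufficiently small interval, a compact family of sections is also linearly homotopic to the family of its values at $t_i$. Hence evaluation $\Gamma_i\to Y_{t_i}$ is a weak equivalence. So is the map $V_i\to\Gamma_i$ that extends constant sections by the product structures, and this map gives (2). ∎

A *route* $\omega$ is a compatible choice of one component in each space of (2). The sections following $\omega$ form an open and closed set $\Gamma_\omega$, which is nonempty by Lemma 2.1. The routes can be listed, so existence is decidable for $m=1$, as is known [10, 15].

### 2.3 Results from group theory and logic

We use five classical results.

- There is a finitely presented group with unsolvable word problem (Novikov and Boone; see [22]).
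- If $Q=\langle c_1,\dots,c_p\mid r_1,\dots,r_q\rangle$ and $E$ is free on the $c_i$, then $M_Q=\{(g,h)\in E\times E: g=h\text{ in }Q\}$ is generated by the pairs $(c_i,c_i)$ and $(1,r_j)$ (Mihailova [21]).
- Every finitely generated, recursively presented group embeds in a finitely presented group (Higman [17]).
- The group $2V$, defined in Section 4, is finitely presented (Brin [7]).
- The set of deterministic Turing machines that halt from every configuration with finitely many nonblank cells is $\Pi^0_2$-complete (Herman [16]; see [13, Corollary 3.8]).

## 3 Duality for Evasion Paths in the Plane

Let $n=2$ and $m=1$. Fix a route $\omega$, and let $V_i,W_i$ now denote the chosen components. They are compact connected surfaces in $\mathbb R^2$, and the arrows of (2) are restrictions of homeomorphisms of $\mathbb R^2$. All surfaces and embeddings in this section are of this kind.

The *holes* of a surface $S$ are the components of $\mathbb R^2\setminus S$, including the unbounded one. They form a finite set $h(S)$. An embedding $A\to S$ induces a map $h(S)\to h(A)$, so (2) has a dual diagram
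$$h(V_0)\leftarrow h(W_1)\to h(V_1)\leftarrow\dots\to h(V_k).\tag{3}$$
For $i<j$, a *thread* over $[t_i,t_j]$ is a compatible choice of holes of $V_i,W_{i+1},\dots,W_j,V_j$. The interval has a *fork* if two of its threads agree at $V_i$ and differ at $W_{i+1}$. It has a *join* if two of its threads agree at $V_j$ and differ at $W_j$. The two pairs of threads may be unrelated.

**Theorem 3.1.** *Let $X$ be a $(2,1)$-instance.*

1. *For each route $\omega$, the space $\Gamma_\omega$ has infinitely many components if some interval $[t_i,t_j]$ has both a fork and a join. Otherwise it is connected.*
2. *There is an algorithm that, given $X$ and two rational PL sections, decides whether they are homotopic.*

*In particular, the cardinality of $\pi_0\Gamma(Y)$ is computable.*

**Remark 3.2.** If every $Y_t$ is connected, the holes correspond to the components of $X_t$, and (3) is the Reeb graph of $X$. For a network of this kind, the time-varying overlap graph of the sensors therefore determines the number of homotopy classes of evasion paths.

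We prove two lemmas first. An embedding $A\to S$ is *essential* if $h(S)\to h(A)$ is onto. Equivalently, it is injective on $\pi_1$. If the map on holes is bijective, the embedding is homotopic to a homeomorphism, and we call it *trivial*.

An embedding is a *capping* if its target is obtained from its image by filling some bounded holes, possibly none. A capping is surjective on $\pi_1$. Every embedding factors as a capping followed by an essential embedding: fill those holes that lie in the target.

The first assertion of the next lemma is a form of the essential intersection of Jaco and Shalen [18].

**Lemma 3.3.** *Let $A\to S\leftarrow B$ be essential. Each component of its homotopy limit is equivalent, over $A\times B$, to a surface $C$ with essential embeddings in $A$ and $B$. There is one component if either arrow is trivial, and there are infinitely many otherwise.*

*Proof.* Write $\mathcal A,\mathcal B\subset F$ for the three fundamental groups. The components correspond to the double cosets $\mathcal Ag\mathcal B$. Each is aspherical with fundamental group $D=\mathcal A\cap g\mathcal Bg^{-1}$. If $D=1$, take $C$ to be a disc.

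Otherwise give the interior of $S$ a complete hyperbolic metric without cusps. Since $S$ is planar, two boundary circles of $A$ are isotopic only if $A$ is an annulus. So $A$ is isotopic to a thin regular neighborhood of a set $A_0$ that is either a simple closed geodesic or an embedded subsurface with geodesic boundary. The preimage of $A_0$ in $\mathbb H^2$ is a disjoint union of convex sets. Let $\widetilde A$ be the one with stabilizer $\mathcal A$. Define $B_0$ and $\widetilde B$ in the same way, with stabilizer $g\mathcal Bg^{-1}$.

Both convex sets contain the axis of every nontrivial element of $D$. Thus $\widetilde A\cap\widetilde B$ is a nonempty convex component of the preimage of $A_0\cap B_0$, and its stabilizer is $D$. It covers a component of $A_0\cap B_0$ with fundamental group $D$. A thin regular neighborhood of that component is the required $C$.

If an arrow is trivial, there is one double coset. If neither is trivial, both subgroups have smaller rank than $F$, and hence infinite index. The case $F\cong\mathbb Z$ is then clear. In the remaining case their limit sets are proper closed subsets of the limit set of $F$. Choose $g\in F$ whose attracting point is outside the limit set of $\mathcal A$ and whose repelling point is outside that of $\mathcal B$. For $o\in\mathbb H^2$, the distance from $\mathcal Ao$ to $g^N\mathcal Bo$ tends to infinity. This distance depends only on the double coset of $g^N$. ∎

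Consider a zigzag in which every arrow is designated as essential or as a capping. The *top* of an essential arrow is its target, and the top of a capping is its source. Read from left to right, each arrow then ascends or descends. A *peak* is a surface that is the top of both adjacent arrows.

The next lemma is a nonabelian analogue of the Diamond Principle of Carlsson and de Silva [9], on which the duality of [19] rests.

**Lemma 3.4 (Diamond Principle for Planar Surfaces).** *Replace a peak $S$ according to this table or its mirror image.*

| | Peak | Replacement |
|---|---|---|
| (a) | $A\to S\leftarrow B$, both essential | $A\leftarrow C\to B$, with $C$ from Lemma 3.3 |
| (b) | $A\to S\to B$, essential and then a capping | the factorization $A\to C\to B$ as a capping and then an essential embedding |
| (c) | $A\leftarrow S\to B$, both cappings | $A\to C\leftarrow B$, where $C$ fills both sets of holes |

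*Moves (b) and (c) preserve $\pi_0$ of the homotopy limit. In case (a), the old homotopy limit is equivalent to the disjoint union of the new ones, taken over the components in Lemma 3.3. A zigzag without peaks has connected homotopy limit.*

*Proof.* Case (a) follows by computing the homotopy limit in stages. In case (b) the composite map is unchanged.

In case (c) the groups of $S,A,B,C$ are $F$, $F/N$, $F/N'$ and $F/NN'$, for normal subgroups $N,N'$. The homotopy limit of $A\to C\leftarrow B$ is connected, with fundamental group $F/N\times_{F/NN'}F/N'$. The group $F$ maps onto this fiber product. So the map from $S$ to that homotopy limit has connected homotopy fibers, and this property survives base change.

If there is an arrow but no peak, one of the two end surfaces is the top of its arrow. If it is the target, deleting it does not change the homotopy limit. If it is the source, the arrow is onto on $\pi_1$, and deleting it does not change $\pi_0$. By induction we reach a single connected surface. ∎

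*Proof of Theorem 3.1.* Factor every arrow of (2) as a capping followed by an essential embedding. Each move of Lemma 3.4 exchanges an ascending arrow with the descending arrow after it, preserving the type of each. So any sequence of moves terminates.

(1) Let $e$ be an ascending essential arrow and $e'$ a later descending essential arrow. Consider the compatible choices of holes from the top of $e$ to the top of $e'$. Call $(e,e')$ *tangled* if the hole map of $e$ is not injective on their initial values and the hole map of $e'$ is not injective on their final values. Cappings induce injections on holes. Hence the initial zigzag has a tangled pair exactly when some interval has both a fork and a join.

Call a peak *bad* if it has type (a) and neither arrow is trivial. The two arrows at a bad peak are tangled. We claim that a move at any other peak preserves the set of tangled pairs.

Each such move preserves the relation between $h(A)$ and $h(B)$ given by compatibility. In (b) this relation is the graph of the composite. In (c) it is the diagonal of $h(A)\cap h(B)\subset h(S)$. In (a) we may regard the trivial arrow as an identity, which the move merely shifts. This proves the claim for pairs in which neither arrow takes part in the move.

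Suppose $e$ takes part. In (b), its hole map is replaced by the restriction to $h(B)\subset h(S)$, and all the initial values under consideration already lie in $h(B)$. In (a), either $e$ is trivial before and after the move, or it passes an identity and is unchanged. A trivial arrow belongs to no tangled pair. The argument for $e'$ is symmetric, and the claim follows.

If there is no tangled pair, we reach a zigzag without peaks by moves that preserve $\pi_0$, so $\Gamma_\omega$ is connected. If there is a tangled pair, we must meet a bad peak, because a zigzag without peaks has no tangled pair. At the bad peak the homotopy limit splits into infinitely many nonempty pieces.

(2) Sections $s,s'$ with different routes are not homotopic. Otherwise use $s$ as the base point, so that $s'$ determines a labelling. We must decide whether this labelling is in the orbit of the trivial one under (1).

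At a peak, try to make the two adjacent labels trivial by acting with the groups of $A,S,B$. In cases (b) and (c) this can always be done. In case (a), with labels $g,g'$, it can be done exactly when $gg'^{-1}\in\pi_1A\cdot\pi_1B$. Membership in a product of finitely generated subgroups of a free group is decidable [5]. If the test fails, the sections are not homotopic.

Otherwise perform the move, with $\pi_1C=\pi_1A\cap\pi_1B$ in case (a), and give the two new arrows trivial labels. The pairs in $\pi_1A\times\pi_1B$ that extend to an element fixing the two trivial labels are the same before and after the move. So the answer is unchanged.

The new group is an intersection, an image or a pushout. The first two are computed by folding [24]. The third has a known finite presentation and is free by Lemma 3.4, so a basis can be found by enumerating Tietze transformations. If we reach a zigzag without peaks, the sections are homotopic. ∎

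**Example 3.5.** Initially a sensor $b$ is isolated in the middle of the domain. A sensor $a$ detaches from the boundary, and later $b$ attaches to the boundary. These events give a fork and a join. The homotopy classes form the infinite set $\langle b\rangle\backslash F(a,b)/\langle a\rangle$, although the corresponding quotient of first homology is zero. If the two events occur in the opposite order, there is a single class.

## 4 Evasion Paths in Space

Let $s$ be a rational PL evasion path. Write $R(Y,s)$ for the image of $\pi_1(\Gamma(Y),s)$ in $\pi_1(Y_0,s(0))\times\pi_1(Y_1,s(1))$. A pair of loops belongs to $R(Y,s)$ when the first can move through the uncovered region and end as the second, with its base point following $s$. For homology over a field, the analogous relation is determined up to isomorphism by a finite barcode. For fundamental groups there is no restriction beyond enumerability.

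**Theorem 4.1.** *The following hold for $(3,1)$-instances, both among polyhedra and among networks.*

1. *Let $F,F'$ be free groups of finite rank. A subgroup of $F\times F'$ equals $R(Y,s)$ for some $Y$ and $s$, under identifications $\pi_1Y_0\cong F$ and $\pi_1Y_1\cong F'$, if and only if it is recursively enumerable.*
2. *There is a fixed instance for which homotopy of rational PL evasion paths is undecidable.*
3. *Deciding whether $\Gamma(Y)$ is connected is $\Pi^0_2$-complete.*

The proof uses three lemmas. A *rose* is a finite wedge of circles.

**Lemma 4.2.** *From a zigzag of free groups of finite rank one can construct both a polyhedral $(3,1)$-instance and a network for which $\Gamma(Y)$ is weakly equivalent to the homotopy limit of the corresponding roses. The equivalence respects evaluation at the two ends, and the base point corresponds to a constant section.*

*Proof.* **Step 1: a chain of polyhedra.** For a polyhedral pair $(L,L')$ in the plane $\mathbb R^2\times\{1\}$, let $K(L,L')$ be the union of $L$, the origin, and the cone on $L'$ from the origin. It is homotopy equivalent to $L/L'$. We represent a free group by taking $L$ to be a union of disjoint oriented arcs, one for each generator, and $L'$ to be their endpoints.

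A homomorphism $\varphi\colon F(a_i)\to F(b_j)$ is the inclusion into $F(a_i,b_j)$, followed by the automorphism $a_i\mapsto a_i\varphi(a_i)$, followed by killing the $a_i$. So it suffices to realize three operations.

- To add a generator, add an arc.
- To kill a generator, add its arc to $L'$, and then remove that arc from both $L$ and $L'$. The removal is a homotopy equivalence.
- To multiply $a$ by $b^{\pm1}$, orient $b$ as required and join the head of $a$ to the tail of $b$ by an arc that otherwise misses $L$. Thicken the resulting long arc on one side to a topological hexagon with alternate sides $a,b,c$. Add the hexagon to $L$ and its other three sides to $L'$, so that $c=ab$. Then pass to the system of arcs with $c$ in place of $a$. Both inclusions are homotopy equivalences.

The constructions can also be run in reverse, starting from any system of arcs. We obtain connected polyhedra $K_0,\dots,K_N$ containing the origin, each homotopy equivalent to a rose, with consecutive members nested. After cancelling equivalences and composing arrows, this chain is the given zigzag.

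**Step 2: a polyhedral instance.** Triangulate a cube $\Omega$ whose interior contains all the $K_i$ as subcomplexes. Let $U_i$ be the open star of $K_i$ in the barycentric subdivision, and put $Z_i=\Omega\setminus U_i$. The sets $U_i$ are nested like the $K_i$ and deformation retract onto them. Their closures miss $\partial\Omega$. Each $Z_i$ is a deformation retract of $\Omega\setminus K_i$, so it is connected by Alexander duality.

Divide $I$ into consecutive closed intervals $J_0,\dots,J_N$ and set $X=\bigcup Z_i\times J_i$. A section is a sequence of paths in $U_0,\dots,U_N$ that meet in the sets $U_i\cap U_{i+1}$. This is a model for the required homotopy limit.

**Step 3: stationary balls.** Fix $i$, and let $d$ be the distance to $Z_i$. Near each of its points $x$, the polyhedron $Z_i$ is a cone with apex $x$. If $z$ is close to $x$ and $a\in Z_i$ is nearest to $z$, then $\langle z-a,a-x\rangle=0$, so $\langle z-x,z-a\rangle=d(z)^2$.

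Glue finitely many of the fields $z-x$ by a PL partition of unity, and enlarge the whole picture. We obtain a Lipschitz vector field $\xi$ such that
$$\langle\xi(z),z-a\rangle>0\quad\text{if }0<d(z)\le3\text{ and }a\in Z_i\text{ is nearest to }z.\tag{4}$$

For $\eta\le1/4$, let $\Lambda_i$ be the set of points of $\eta\mathbb Z^3$ within distance $1$ of $Z_i$. Let $U_i'\subset U_i$ be the part of $\Omega$ missed by the unit balls centered in $\Lambda_i$. It contains $U_i\cap\{d>2\}$.

For small $\eta$ we have $\langle\xi(z),z-q\rangle>0$ whenever $q\in\Lambda_i$ and $|z-q|=\operatorname{dist}(z,\Lambda_i)=1$. Indeed, counterexamples with $\eta\to0$ would have a limit with $d(z)=2$, $d(q)\le1$ and $|z-q|=1$. Then $q$ would be the midpoint of a shortest segment from $z$ to $Z_i$, contradicting (4).

The flow of $\xi$ therefore increases $d$ on $\{0<d\le3\}$ and does not leave $U_i'$ there. It deformation retracts both $U_i$ and $U_i'$ onto $U_i\cap\{d\ge3\}$. Hence $U_i'\subset U_i$ is a homotopy equivalence. We use the same scale and the same $\eta$ for all $i$. They can be found by search, since the inequalities are decidable.

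**Step 4: moving balls.** Suppose $Z_i\subset Z_{i+1}$; in the other case reverse time. We pass from sensors at $\Lambda_i$ to sensors at $\Lambda_{i+1}$ so that the covered region only grows.

Call a point $c$ *filled* if all lattice points within distance $1$ of $c$ are occupied. The ball of radius $3/2$ about a filled point is covered. Spare sensors wait at a corner of $\Omega$, and they can travel through filled points without changing the covered region.

Let a spare sensor move in a straight line from a filled point $c$ to a lattice point at distance at most $11/10$. A point that leaves its ball does so through the rear hemisphere. That point is therefore within $\sqrt{1+(11/10)^2}<3/2$ of $c$, and it stays covered.

Subdivide $Z_{i+1}$ into simplices of diameter less than $1/10$. By connectedness, we can order the simplices outside $Z_i$ so that each shares a vertex with the part already filled. Sending spare sensors along edges to that vertex, and then straight to their lattice points, fills the simplices one at a time.

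We may assume that every $U_i$ is at distance more than $1$ from $\partial\Omega$. Then any sensor outside $\Omega$ can be replaced by its nearest point in $\Omega$ without changing the uncovered region.

If $Y_t$ increases on $[a,b]$, the homotopy $s(t)\mapsto s(\min(t,\tau))$ retracts the sections over $[a,b]$ onto $Y_a$. So each transition contributes exactly the inclusion between its two end levels. Let the sensors rest between transitions, so that evaluation at the resting times is a fibration. Then $\Gamma(Y)$ is the homotopy limit of the $U_i'$, which is that of the $U_i$. ∎

**Lemma 4.3.** *Let $Q$ be finitely presented, and let $\alpha\colon G\to Q$ and $\beta\colon H\to Q$ be homomorphisms from free groups of finite rank. One can construct a zigzag of free groups of finite rank, from $G$ to $H$, whose homotopy limit has*
$$\pi_0=\alpha(G)\backslash Q/\beta(H),\qquad \operatorname{im}(\pi_1\to G\times H)=\{(g,h):\alpha(g)=\beta(h)\}.$$

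*Proof.* Lift $\alpha,\beta$ to the free group $E$ on the generators of $Q$. Let $M$ be a free group of finite rank mapping onto $M_Q\subset E\times E$, and take
$$G\to E\leftarrow M\to E\leftarrow H.$$
Use the two copies of $E$ to make the second and fourth labels trivial. The remaining action is
$$(e,e')\mapsto(\alpha(g)\,e\,m_1^{-1},\ m_2\,e'\beta(h)^{-1}),\qquad(m_1,m_2)\in M_Q.$$
The $M_Q$-orbits are classified by the image of $ee'$ in $Q$. Both assertions follow. ∎

Let $\mathcal C=\{0,1\}^{\mathbb N}$. A *brick* is a set $u\mathcal C\times v\mathcal C$, where $u,v$ are finite words. The group $2V$ consists of the homeomorphisms of $\mathcal C^2$ that act on each member of some finite partition into bricks by a prefix replacement $(ux,vy)\mapsto(u'x,v'y)$. The use of $2V$ to simulate Turing machines is due to Belk and Bleak [4].

**Lemma 4.4.** *There is a finitely generated subgroup $A\subset2V$ such that it is $\Pi^0_2$-hard to decide, given finitely many generators of a subgroup $B$, whether $2V=AB$.*

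*Proof.* Let $O\subset\mathcal C^2$ be the set of pairs of eventually zero sequences. Exchanging disjoint bricks shows that $2V$ is transitive on $O$.

A nonempty clopen set $D$ is a finite disjoint union of bricks, and $\mathcal C^2$ can be partitioned into the same number of bricks. This identifies $2V$ with its subgroup $G_D$ of elements supported in $D$. So $G_D$ has a computable finite generating set and is transitive on $D\cap O$.

Let $A$ be the stabilizer of $o=(0^\infty,0^\infty)$. Near $o$, an element of $A$ has the form $(0^ax,0^by)\mapsto(0^{a'}x,0^{b'}y)$. Sending it to $(a'-a,b'-b)$ defines a homomorphism $A\to\mathbb Z^2$, whose kernel consists of the elements that fix a neighborhood of $o$ pointwise.

Define $\tau$ on $\mathcal C$ by $0x\mapsto00x$, $10x\mapsto01x$ and $11x\mapsto1x$. The elements $\tau\times1$ and $1\times\tau$ map to a basis of $\mathbb Z^2$. The kernel is the union of the conjugates of $G_D$ by powers of $\tau\times\tau$, where $D$ is the complement of $0\mathcal C\times0\mathcal C$. Hence $A$ is finitely generated. Moreover, $2V=AB$ exactly when $B$ is transitive on $O$.

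Take a deterministic Turing machine with at least two tape symbols. By adding a parity bit to the state, we may assume that every instruction changes the state. Add also a state with no instructions.

Encode the symbols and the states by complete binary prefix codes, with the blank encoded by $0$. Record a configuration as a pair. Its first entry is the tape to the left of the head, read outward. Its second entry is the state followed by the rest of the tape. This identifies the configurations having finitely many nonblank cells with $O$.

Right and left moves become finitely many prefix replacements
$$(x,\,qay)\mapsto(a'x,\,q'y),\qquad (bx,\,qay)\mapsto(x,\,q'ba'y).$$
Since $q\ne q'$, the source and target bricks of each replacement are disjoint. Extend it to the involution that exchanges them and fixes everything else. Let $B$ be generated by these involutions and by $G_H$, where $H$ is the clopen set on which no instruction applies. Words for these generators can be found by search, since equality of elements of $2V$ is decidable.

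The machine halts from a configuration exactly when it halts from its successor. So the set of points of $O$ from which it halts is $B$-invariant. It is a single orbit, because each of its points can be moved into $H\cap O$. Thus $B$ is transitive on $O$ exactly when the machine halts from every point of $O$. Herman's theorem completes the proof. ∎

*Proof of Theorem 4.1.* (1) The loops at $s$ in $\Gamma(Y)$ are represented by closed polygons of rational PL sections. These can be enumerated, so $R(Y,s)$ is recursively enumerable.

Conversely, let $R\subset P=F\times F'$ be a recursively enumerable subgroup. Following Higman [17], embed the recursively presented double $P*_RP$ in a finitely presented group $Q$. Let $G=H=F*F'$ map onto the two copies of $P$. Then $\alpha(g)=\beta(h)$ exactly when $g$ and $h$ have the same image in $P$ and this image lies in $R$. Attach the projections $F\leftarrow G$ and $H\to F'$ to the ends of the zigzag of Lemma 4.3, and apply Lemma 4.2.

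(2) Apply Lemmas 4.3 and 4.2 with $G=H=1$ and with a group $Q$ whose word problem is unsolvable. The components of $\Gamma(Y)$ correspond to the elements of $Q$. A word $w$ is represented by the section that traverses $w$ while the levels represent the first copy of $E$, and otherwise stays at the origin. This section is homotopic to the constant one exactly when $w=1$ in $Q$.

(3) Apply the same lemmas with $Q=2V$, and with $G,H$ mapping onto the subgroups $A,B$ of Lemma 4.4. Then $\Gamma(Y)$ is connected exactly when $2V=AB$. The upper bound was proved in Section 2.1. ∎

## 5 Evasion with Several Parameters

Suppose the positions of the sensors depend on two independent controls. A section is then a rule that assigns a hiding place continuously to each setting of the controls.

**Theorem 5.1.** *For $n,m\ge1$, the existence of a section for $(n,m)$-instances is decidable if and only if $n=1$ or $m=1$. For $n=m=2$ it is undecidable among polyhedra. It is also undecidable among networks with a fixed domain and a fixed number of sensors.*

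**Remark 5.2.** Brouwer's theorem says that the diagonal of $I^2\times I^2$ meets the graph of every continuous self-map of the square. By Theorem 5.1, no algorithm recognizes the polyhedra with this property.

We begin with an algebraic lemma. By Artin's theorem [6, Theorem 1.9], an endomorphism of $F=F(x_1,\dots,x_k)$ that fixes $x_1\cdots x_k$ and sends each $x_l$ to a conjugate of itself is the monodromy of a loop of $k$ distinct ordered points in the plane. We call it a *pure braid*.

Let $\varphi_1,\dots,\varphi_r$ be pure braids generating a group $\mathcal A$, and let $u\in F$. In $F\rtimes\mathcal A$, put
$$C_j=\{g\varphi_jg^{-1}:g\in F\},\qquad U=\{gug^{-1}:g\in F\},$$
$$\Sigma=C_1C_1^{-1}\cdots C_rC_r^{-1}\,U\subset F.$$

**Lemma 5.3.** *There are $k$, pure braids $\varphi_1,\dots,\varphi_r$, and $u\in[F,F]$ for which membership in $\Sigma$ is undecidable.*

Mihailova subgroups were placed in braid groups by Makanina [20], and undecidable orbit problems for free groups go back to Miller [22]. Here $\Sigma$ is larger than an orbit. We bound it below by Hurwitz moves and above by a split quasimorphism of the kind studied by Rolli [23].

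*Proof.* **The set $\Sigma$ contains the orbit $\mathcal A(u)$.** Let $Z\subset F$ be invariant under conjugation by $F$. The identity $za=(zaz^{-1})z$ gives $ZC_j=C_jZ$. We also have $aZ=\varphi_j(Z)a$ for every $a\in C_j$. Therefore
$$ZC_j=\varphi_j(Z)C_j.\tag{5}$$
The set $T_j=C_jC_j^{-1}\subset F$ is invariant under $\varphi_j$ and under conjugation by $F$. Conjugation-invariant subsets of $F$ commute as sets. So $\Sigma=ZT_j$, where $Z$ is the product of the other factors, and (5) gives $\varphi_j(\Sigma)=\Sigma$. Since $1\in T_j$ for all $j$, we have $u\in\Sigma$. Hence $\mathcal A(u)\subset\Sigma$.

**The braids.** Let $Q$ be finitely presented with unsolvable word problem, and let $E$ be free on its generators $c_1,\dots,c_p$. Let $F$ have the ordered basis
$$x,\ \bar x,\ c_1,\dots,c_p,\ y,\ \bar y,\ d_1,\dots,d_p.$$
Put $z=x\bar x$. Let $\theta_i$ conjugate $x,\bar x,c_i$ by $zc_i$, conjugate $c_1,\dots,c_{i-1}$ by $zc_iz^{-1}c_i^{-1}$, and fix the other generators. Here conjugation by $g$ means $h\mapsto ghg^{-1}$. Multiplying out shows that $\theta_i$ fixes $zc_1\cdots c_i$, so it is a pure braid. Define $\theta_i'$ in the same way using $y,\bar y,d_1,\dots,d_p$.

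Define homomorphisms $\theta,\theta'\colon E\to\operatorname{Aut}F$ by $\theta(c_i)=\theta_i^{-1}$ and $\theta'(c_i)=\theta_i'^{-1}$. Their images commute. Modulo $x\bar x$ and $y\bar y$, the braid $\theta(\alpha)\theta'(\beta)$ fixes all $c_l,d_l$ and sends
$$x\mapsto\alpha(c)^{-1}x\,\alpha(c),\qquad y\mapsto\beta(d)^{-1}y\,\beta(d).\tag{6}$$
Let $\mathcal A=\{\theta(\alpha)\theta'(\beta):(\alpha,\beta)\in M_Q\}$, with a finite generating set $\varphi_1,\dots,\varphi_r$. For $w\in E$ set
$$u=(xyxyx^{-2}y^{-2})^{2r},\qquad v=\theta'(w)(u).$$
If $w=1$ in $Q$, then $v\in\mathcal A(u)\subset\Sigma$.

**The obstruction.** Define $\rho\colon F\to Q*\langle t\rangle$ by
$$x,y\mapsto t,\qquad\bar x,\bar y\mapsto t^{-1},\qquad c_l,d_l\mapsto c_l.$$
For an element of the free product in normal form, let $\psi$ be the sum of the signs of the exponents of its $t$-syllables. Then $\psi(g^{-1})=-\psi(g)$. When two normal forms are multiplied, syllables cancel in inverse pairs and at most one pair merges. Hence
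$$|\psi(gh)-\psi(g)-\psi(h)|\le1.$$

For $\alpha\in Q$, the automorphism that fixes $Q$ and sends $t$ to $\alpha^{-1}t\alpha$ preserves the $t$-syllables. By (6), the function $\Psi=\psi\circ\rho$ is therefore $\mathcal A$-invariant.

An element of $T_j$ has the form $g\,\varphi_j(g^{-1}h)\,h^{-1}$, so $|\Psi|\le3$ on $T_j$. Also $\rho(u)=1$. It follows that $|\Psi|\le4r-1$ on $\Sigma$. If $w\ne1$ in $Q$, then
$$\rho(v)=\bigl(t\,w^{-1}t\,w\,t\,w^{-1}t\,w\,t^{-2}w^{-1}t^{-2}w\bigr)^{2r}$$
is in normal form, and $\Psi(v)=4r$. Thus $v\in\Sigma$ exactly when $w=1$ in $Q$. ∎

*Proof of Theorem 5.1.* The case $m=1$ was treated in Section 2.2.

Let $n=1$. Partition $I^m$ into finitely many connected semialgebraic cells, over each of which $Y$ is a finite union of bands between graphs of continuous functions. A section $s$ selects one band over each cell. The union of the selected bands is open, because it consists of the points $(z,b)$ for which the segment from $z$ to $s(b)$ lies in $Y_b$. Conversely, suppose a selection has open union. Its fibers are convex, so locally constant sections can be glued by a partition of unity. There are finitely many selections, and openness is decidable.

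It remains to treat $n=m=2$. We use the data of Lemma 5.3. From $v\in F$ we construct an instance that has a section exactly when $v\in\Sigma$.

**The moving points.** Place disjoint closed squares $B_1,\dots,B_{2r+1}$ in a row in the interior of $I^2$. Let $P$ be the complement of their interiors, and put $B=\partial I^2\cup\bigcup B_j$. Choose standard free generators $\gamma_j$ of $\pi_1P$ encircling the $B_j$, whose product is the outer boundary.

Define PL maps $f_1,\dots,f_k\colon P\to\mathbb R^2$ with pairwise distinct values as follows. They are constant except on $r$ disjoint strips. The $j$th strip joins $B_{2j-1}$ to $B_{2j}$, and crossing it performs the braid $\varphi_j$. With suitable orientations, the monodromies of the $\gamma_j$ are
$$\varphi_1,\ \varphi_1^{-1},\ \dots,\ \varphi_r,\ \varphi_r^{-1},\ 1.$$
Choose a square containing the values of all the $f_l$, and a base point $*$ outside it.

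We next define a PL *guide* $\sigma\colon B\to\mathbb R^2$ and extend the $f_l$ to $I^2$.

- On $B_1,\dots,B_{2r}$, put $\sigma=*$ and extend the $f_l$ within their square. They may collide there.
- On $\partial B_{2r+1}$, let $\sigma$ traverse $u$, and extend it arbitrarily over $B_{2r+1}$. Since $u\in[F,F]$, each $f_l-\sigma$ has winding number zero on the boundary. Extend it to a nowhere vanishing PL map. This defines $f_l$ on $B_{2r+1}$.
- On $\partial I^2$, let $\sigma$ traverse $v$.

Only the last item depends on $v$. We can therefore fix $\delta>0$ and a square $D$, independently of $v$, with the following properties. Over $P$, the points $f_l$ are more than $3\delta$ apart. Over $B$, the guide is more than $\delta$ from each $f_l$. The square $D$ contains the values of $\sigma$ and the $\delta$-neighborhoods of the values of the $f_l$.

**The equation.** We claim that $v\in\Sigma$ exactly when $\sigma|_{\partial P}$ extends to a map $s\colon P\to\mathbb R^2$ with $s(b)\ne f_l(b)$ for all $b$ and $l$.

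Over $P$, the complement of the graphs is a fiber bundle with fundamental group $F\rtimes\pi_1P$. Since $P$ is homotopy equivalent to a rose, every choice of lifts $\tilde\gamma_j\in F\gamma_j$ comes from a section. This section is homotopic to $\sigma$ over the inner boundary circles exactly when $\tilde\gamma_j$ is $F$-conjugate to $\gamma_j$ for $j\le2r$, and to $u\gamma_j$ for $j=2r+1$. It is homotopic to $\sigma$ over $\partial I^2$ exactly when $\prod\tilde\gamma_j$ is $F$-conjugate to $v\prod\gamma_j$.

The map $F\rtimes\pi_1P\to F\rtimes\mathcal A$ is injective on each coset of $F$. So these conditions can be met exactly when $v\in\Sigma$. A section homotopic to $\sigma$ on $\partial P$ can be made equal to it there by the homotopy extension property. This proves the claim.

Extend $\sigma$ to a PL map $I^2\to D$. Let $B^+$ be a thin regular neighborhood of $B$ on which $\sigma$ is still more than $\delta$ from each $f_l$. If $v\in\Sigma$, we may take $s=\sigma$ on all of $B^+$. Over $P$, push $s$ radially out of the $\delta$-discs about the $f_l$, and then retract it onto $D$. This gives a continuous map
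$$s\colon I^2\to D,\qquad s=\sigma\text{ on }B^+,\qquad |s-f_l|\ge\delta\text{ for all }l.\tag{7}$$
Conversely, suppose a map avoids the $f_l$ and is within $\delta$ of $\sigma$ on $B$. Over $B$ it is linearly homotopic to $\sigma$ in the complement of the graphs. Hence $v\in\Sigma$.

**The polyhedron.** Put $\varepsilon=\delta/4$, and let $\Omega$ be a square containing the $\delta$-neighborhood of $D$. Let $X$ be the union of $\partial\Omega\times I^2$, the graphs of the $f_l$, and
$$\{(z,b)\in\Omega\times B:\|z-\sigma(b)\|_\infty\ge\varepsilon\}.$$
The map (7) is a section, and every section is within $\delta$ of $\sigma$ on $B$. So a section exists exactly when $v\in\Sigma$.

**The network.** We use sensors of radius $\varepsilon$ and rescale at the end. Take the sensors $f_l$, together with fixed sensors on $\partial\Omega$ that cover $\partial\Omega$. Put $R=\operatorname{diam}\Omega+\varepsilon$. Choose a PL function $\lambda\ge1$ on $I^2$ that equals $1$ on $B$ and is at least $R/\varepsilon$ outside $B^+$. For each $e\in\varepsilon\mathbb Z^2$ with $2\varepsilon\le|e|\le R$, add a sensor at the point of $\Omega$ nearest to $\sigma+\lambda e$. The number of sensors does not depend on $v$.

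Over $B$, the added sensors cover all of $\Omega$ outside the disc of radius $3\varepsilon<\delta$ about $\sigma$. So the existence of a section implies $v\in\Sigma$.

Conversely, suppose $v\in\Sigma$ and take $s$ from (7). It is not seen by the $f_l$ or by any sensor on $\partial\Omega$. An added sensor lies in the interior of $\Omega$ only over $B^+$. There $s=\sigma$, and the distance from $s$ to that sensor is $\lambda|e|\ge2\varepsilon$. Hence $s$ is a section, and Lemma 5.3 completes the proof. ∎
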